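\documentclass{amsart}

\usepackage{amssymb,latexsym}
\usepackage{mathrsfs}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tensor}{\otimes}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Witt}{\mathrm{W}}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\XX}{\mathscr{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
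\newtheorem{lem}[theorem]{Lemma}

\begin{document}

\title[Faithful representations]{Faithful representations of simple groups
over truncated Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a simple, simply connected Chevalley group with dual Coxeter
  number $h^\vee$, and let $k$ be an algebraically closed field of
  characteristic $p$ over which the adjoint module is irreducible. The
  least dimension of a faithful rational representation of the algebraic
  $k$-group $G(\Witt_n)$ is $p^{(h^\vee-1)n^2/2+O(n\log n)}$. For the
  finite group $G(\Witt_n(\F_{p^f}))$, the least dimension of a faithful
  $k$-representation is $p^{(h^\vee-1)(nm-m^2/2)+O(m\log n)}$, where
  $m=\min(n,f)$. The implied constants depend only on the root system.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and write
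$\Witt_n$ for the ring scheme of Witt vectors of length $n$. Let $G$ be a
simply connected Chevalley group scheme over $\Z$ with irreducible root
system $\Phi$. The functor $A\mapsto G(\Witt_n(A))$ on $k$-algebras is a
connected linear algebraic group $\Gamma_n$ of dimension $n\dim G$. It is
defined over $\F_p$, and its finite groups of points
$\Gamma_n(\F_q)=G(\Witt_n(\F_q))$ are the Chevalley groups over Galois
rings. For instance, $\Gamma_n(\F_p)=G(\Z/p^n\Z)$.

Call a rational representation faithful if it is a closed embedding. Let
$\mu(n,\infty)$ be the least dimension of a faithful rational
representation of $\Gamma_n$, and let $\mu(n,f)$ be the least dimension of
a faithful $k$-representation of $\Gamma_n(\F_{p^f})$. For $G=\SL_2$ and
$p>2$, McNinch \cite{McN} proved that $\mu(2,f)=p+3$ when
$2\le f\le\infty$. For larger $n$ his weight space argument gives
$\mu(n,\infty)>p^{n-1}$.

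We find the growth of $\mu(n,f)$ for every type, uniformly in $p$ and $f$.
Let $h^\vee$ be the dual Coxeter number, let $\theta$ be the highest root,
and let $\XX_\alpha$ be the root homomorphism of $\alpha\in\Phi$. For
$n\ge1$ and $1\le f\le\infty$ put
\begin{equation*}
  r=h^\vee-1,\qquad m=\min(n,f),\qquad
  s(n,f)=\sum_{i=0}^{n-1}\min(i,f)=nm-\frac{m(m+1)}2 .
\end{equation*}

\begin{theorem}
  \label{theorem:lower}
  Let $q=p^f$ with $f<\infty$, let $n'\ge n\ge1$, and put
  $d=5+\lceil\log_p(4r^2n^3)\rceil$. If $(\rho,V)$ is a $k$-representation
  of $\Gamma_{n'}(\F_q)$ with
  \begin{equation*}
    \dim V<p^{\,r\,s(n,f)-rdm},
  \end{equation*}
  then $\rho(\XX_\theta(z))^{p^{n-1}}=1_V$ for all $z\in\Witt_{n'}(\F_q)$.
\end{theorem}

\begin{theorem}
  \label{theorem:main}
  There is a constant $C$, depending only on $\Phi$, with the following
  property. If $\Lie(G_k)$ is an irreducible $G_k$-module, then for all
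  $n\ge1$ and $1\le f\le\infty$
  \begin{equation*}
    \bigl|\log_p\mu(n,f)-(h^\vee-1)\,s(n,f)\bigr|\le Cm(1+\log_pn).
  \end{equation*}
  For every $p$, the same estimate holds for the least dimension of a
  representation in which the image of $\XX_\theta(1)$ has order $p^n$.
\end{theorem}

The irreducibility hypothesis excludes only the primes $p\mid\ell+1$ in
type $A_\ell$, the prime $2$ in types $B$, $C$, $D$, $E_7$, $F_4$, and the
prime $3$ in types $E_6$, $G_2$; see \cite{Hiss}.

In particular $\log_p\mu(n,\infty)\sim(h^\vee-1)n^2/2$ as $n\to\infty$, so
the faithful dimension of $\Gamma_n$ grows faster than any power of its
largest unipotent order. For the finite groups the behaviour changes at
$f=n$. When $q$ is fixed, $\mu(n,f)=q^{(h^\vee-1)n}n^{O(1)}$. The exponent
here is the one in the lower bound for \emph{complex} representations due
to Landazuri and Seitz \cite{LS} for $n=1$, and to Bardestani,
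Karimianpour, Mallahi-Karai and Salmasian \cite{BKMS} in general. As $f$
grows, each further unit of residue degree contributes less, and from
$f=n$ on the main term is that of the algebraic group. The theorem is
asymptotic in $n$. For bounded $n$ the error is as large as the main term,
and we do not recover the exact value $p+3$.

Outside type $A$, no flag variety of $G$ has dimension as small as $r$.
For $E_8$ we have $r=29$, while the smallest flag variety has dimension
$57$. We obtain small representations by inducing from a non-reduced
subgroup scheme. It is built from the contact structure on the variety of
long root lines (see \cite{Boothby}) and from a square-zero ideal scheme
in $\Witt_n$.

For the lower bound we restrict to a Heisenberg subgroup, as in
\cite{LS,BKMS}. The characters counted in those papers are all trivial in
characteristic $p$. In their place we use the tautological character with
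values in a completed group algebra, and we approximate delta functions by
combinations of its dilates. The idea of extracting operators from linear
combinations of automorphisms of a completed group algebra is Ardakov's
\cite{Ard}; Timmins \cite{Tim} applied Ardakov's results to root
subgroups. Those results are qualitative and concern a fixed $p$-adic
group. Our estimate is uniform in the residue field, and comes from a
Toeplitz determinant in a ring of Witt vectors.

After an application in \S\ref{sec:application} and preliminaries in
\S\ref{sec:witt} and \S\ref{sec:heisenberg}, we construct faithful
representations of $\Gamma_n$ in \S\ref{sec:construction}. The
approximation of delta functions is carried out in
\S\ref{sec:group-algebra}, and Theorem~\ref{theorem:lower} is proved in
\S\ref{sec:minimality}. In \S\ref{sec:finite} we adapt the construction to
the finite groups and complete the proof of Theorem~\ref{theorem:main}.

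\section{An application: overgroups of unipotent elements}
\label{sec:application}

The question behind \cite{McN} was whether a unipotent element of order
$p^n$ in a reductive group can be placed in an image of $\SL_2(\Witt_n)$.
It was shown there that a regular unipotent element of $\GL_{p+1}$ cannot.
Our theorems measure the obstruction for all $G$ and all large $n$.

The group $\GL_N(k)$ contains an element of order $p^n$ as soon as
$N>p^{n-1}$. Suppose that such an element is the image of $\XX_\theta(1)$
under a homomorphism of algebraic groups $\Gamma_{n'}\to\GL_N$. Applying
Theorem~\ref{theorem:lower} with $f=n$ gives
\begin{equation*}
  \log_pN\ge(h^\vee-1)\frac{n^2}2-O(n\log n).
\end{equation*}
By the last assertion of Theorem~\ref{theorem:main}, the leading term
cannot be improved.

\section{Witt vectors}
\label{sec:witt}

Our reference is \cite[II.\S6]{Serre}. Let $A$ be a commutative
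$\F_p$-algebra. We write $w_i$ for the coordinates of $w\in\Witt_n(A)$,
and $[a]=(a,0,\dots,0)$. Thus $w=\sum_i\Ver^i[w_i]$, where $\Ver$ is the
shift. The Frobenius $\Fr$ raises each coordinate to the $p$-th power,
$p=\Ver\Fr=\Fr\Ver$, and
\begin{equation}
  \label{eq:product}
  \Ver^i[a]\cdot\Ver^j[b]=\Ver^{i+j}[a^{p^j}b^{p^i}].
\end{equation}
In particular the $n$-th power of the ideal $\Ver\Witt_n(A)$ is zero. The
ring operations are \emph{isobaric}: if $w_j$ and $w'_j$ are given weight
$p^j$, then $(w+w')_i$ is homogeneous of weight $p^i$, and $(ww')_i$ is
homogeneous of weight $p^i$ in each of $w$, $w'$ separately.

Suppose that $n\ge2$. Define a closed subscheme $J\subset\Witt_n$ and a
morphism $\pi:\Witt_n\to\Aff^{\lceil n/2\rceil}$ over $\F_p$ by
\begin{equation*}
  J(A)=\{w\in\Witt_n(A)\mid w_j^{p^j}=0\text{ whenever }2j<n\},
  \qquad \pi(w)=(w_j^{p^j})_{2j<n}.
\end{equation*}

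\begin{lem}
  \label{lem:J}
  $J(A)$ is an ideal of square zero, and
  $\Ver^{n-1}\Witt_n(A)\subset J(A)\subset\Ver\Witt_n(A)$. The morphism
  $\pi$ is a torsor for the translation action of $J$. In particular the
  $w_j^{p^j}$ with $2j<n$ generate the ring of $J$-invariant functions on
  $\Witt_n$.
\end{lem}

\begin{proof}
  For $2j<n$ consider the ring homomorphism $\Witt_n\to\Witt_{j+1}$ given
  by $w\mapsto(w_0^{p^j},\dots,w_j^{p^j})$. These homomorphisms all agree
  at $w$ and $w'$ if and only if $\pi(w)=\pi(w')$, and their common kernel
  is $J$. So $J$ is an ideal, and $\pi(w)=\pi(w')$ if and only if
  $w-w'\in J(A)$. As $\pi$ is faithfully flat, it is a torsor.

  Let $w,w'\in J(A)$. If $i\le j$ and $i+j<n$, then $2i<n$, so
  $w_i^{p^j}=0$. By symmetry and \eqref{eq:product}, $ww'=0$. The two
  inclusions are clear.
\end{proof}

\begin{lem}
  \label{lem:Q}
  There is a morphism $Q:\Witt_n\times\Witt_n\to\Witt_n$ over $\F_p$ such
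  that
  \begin{enumerate}
  \item[(i)] $Q(x+\delta,y+\epsilon)=Q(x,y)+x\epsilon$ for all $A$, all
    $x,y\in\Witt_n(A)$ and all $\delta,\epsilon\in J(A)$;
  \item[(ii)] $Q(x,y)_i$ is homogeneous of weight $2p^i$ when $x_j$ and
    $y_j$ have weight $p^j$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Suppose that $Q$ satisfies (ii), and satisfies (i) modulo
  $\Ver^i\Witt_n$; for $i=0$ we may take $Q=0$. Put
  \begin{equation*}
    \Delta(x,y;\delta,\epsilon)=Q(x+\delta,y+\epsilon)-Q(x,y)-x\epsilon .
  \end{equation*}
  Since $J(A)^2=0$, we have
  \begin{equation*}
    \Delta(x,y;\delta+\delta',\epsilon+\epsilon')
    =\Delta(x,y;\delta,\epsilon)
    +\Delta(x+\delta,y+\epsilon;\delta',\epsilon').
  \end{equation*}
  The coordinates of $\Delta$ before the $i$-th vanish, so $\Delta_i$
  satisfies the same identity. It is therefore an additive $1$-cocycle for
  the torsor $\pi\times\pi$. The base is affine, so faithfully flat descent
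  gives a polynomial $b$ with $\Delta_i=b(x+\delta,y+\epsilon)-b(x,y)$.
  Weight $\delta,\epsilon$ in the same way as $x,y$. Then $\Delta_i$ is
  homogeneous of weight $2p^i$, and we may take $b$ to be so as well. Now
  $Q-\Ver^i[b]$ satisfies (ii), and satisfies (i) modulo
  $\Ver^{i+1}\Witt_n$.
\end{proof}

\section{The Heisenberg subgroup}
\label{sec:heisenberg}

We recall some standard facts; see \cite{Steinberg} and
\cite[\S\S4--5]{BKMS}. Let $\glie$ be the Lie algebra of $G$ over $\Z$,
with root vectors $e_\alpha$ from a Chevalley basis. The coroot
$\theta^\vee$ defines a grading $\glie=\bigoplus_{i=-2}^2\glie_i$, with
$\glie_{\pm2}=\Z e_{\pm\theta}$. The sum of the positive roots pairs with
$\theta^\vee$ to give $2r$, so $\glie_1$ has rank $2r-2$. Its roots fall
into pairs $\alpha_t,\beta_t$ with $\alpha_t+\beta_t=\theta$, for
$1\le t\le r-1$.

Let $U$ be the unipotent subgroup with Lie algebra $\glie_1\oplus\glie_2$.
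Write its elements as
\begin{equation*}
  (x,y,z)=\XX_\theta(z)\prod_t\XX_{\beta_t}(y_t)\prod_t\XX_{\alpha_t}(x_t).
\end{equation*}
By the commutator formula there are $c_t\in\{\pm1,\pm2,\pm3\}$ with
\begin{equation}
  \label{eq:law}
  (x,y,z)(x',y',z')=\Bigl(x+x',\;y+y',\;z+z'+\sum_tc_tx_ty'_t\Bigr).
\end{equation}
Moreover
\begin{equation}
  \label{eq:torus}
  \theta^\vee(a)\,(x,y,z)\,\theta^\vee(a)^{-1}=(ax,ay,a^2z).
\end{equation}

Let $P$ be the parabolic subgroup with Lie algebra $\glie_{\le0}$. It acts
on $e_{-\theta}$ through a character $\chi$, and it stabilizes the
hyperplane
\begin{equation*}
  \hlie=\glie_{\le1}.
\end{equation*}
Multiplication identifies $U\times P$ with an open subscheme $\Omega$ of
$G$, whose left translates by representatives of the Weyl group cover $G$.
Let $\lambda(g)$ be the coefficient of $e_{-\theta}$ in
$\Ad(g)e_{-\theta}$. Then $\lambda(ub)=\chi(b)$ for $u\in U$ and $b\in P$.
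By the Bruhat decomposition, $\Omega$ is the locus where $\lambda$ is
invertible. Regard $x_t,y_t,z$ as functions on $\Omega$ through the
projection to $U$. We fix an integer $c\ge1$, depending only on $\Phi$,
such that
\begin{equation}
  \label{eq:poles}
  \lambda^cx_t,\ \lambda^cy_t,\ \lambda^cz\in\Z[G].
\end{equation}

Finally, if $I$ is a square-zero ideal in a ring $B$, we identify the
kernel of $G(B)\to G(B/I)$ with the additive group $\glie\tensor I$. The
group $G(B)$ acts on this kernel through $\Ad$; see \cite[II.\S4]{DG}.

\section{A faithful representation}
\label{sec:construction}

In this section $n\ge2$, and we put $D=2cnp^{n-1}$. By Lemma~\ref{lem:J},
$\hlie\tensor J$ is a subgroup scheme of $\Gamma_n$, and it is normalized
by $P(\Witt_n)$. Let $V_n$ be the space of $\phi\in k[\Gamma_n]$ such that
\begin{equation}
  \label{eq:induced}
  \phi(gbh)=\chi(b)_0^D\,\phi(g)
\end{equation}
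for every $k$-algebra $A$ and all $g\in\Gamma_n(A)$, $b\in P(\Witt_n(A))$
and $h\in\hlie\tensor J(A)$. Left translation makes $V_n$ a rational
$\Gamma_n$-module.

The variety $U(\Witt_n)$ is an affine space. Give its coordinates
$x_{t,i}$ and $y_{t,i}$ weight $p^i$, and give $z_i$ weight $2p^i$. Put
\begin{equation*}
  \tilde z=z-\sum_tc_tQ(x_t,y_t).
\end{equation*}
The coordinates of $x$, $y$ and $\tilde z$ form another coordinate system
over $\F_p$, and $\tilde z_i$ is homogeneous of weight $2p^i$. The subgroup
$\glie_1\tensor J$ consists of the elements $(\delta,\epsilon,0)$ with
entries in $J$. By \eqref{eq:law} and Lemma~\ref{lem:Q}, right
multiplication by such an element translates $x$ and $y$ and fixes
$\tilde z$. By Lemma~\ref{lem:J}, the invariants of $\glie_1\tensor J$ on
$U(\Witt_n)$ thus form the polynomial ring
\begin{equation*}
  \BB=k\bigl[\,x_{t,j}^{p^j},\ y_{t,j}^{p^j},\ \tilde z_i\ \bigm|\
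  1\le t\le r-1,\ 2j<n,\ 0\le i<n\,\bigr].
\end{equation*}

\begin{lem}
  \label{lem:embed}
  Restriction to $U(\Witt_n)$ embeds $V_n$ in the span of the monomials of
  $\BB$ of weight at most $4D$.
\end{lem}

\begin{proof}
  The subset $\Omega(\Witt_n)$ is open and dense in $\Gamma_n$. So
  \eqref{eq:induced} shows that restriction is injective, with image in
  $\BB$. For $\tau\in k^\times$ and $\phi\in V_n$, \eqref{eq:torus} gives
  \begin{equation*}
    \phi\bigl(\theta^\vee([\tau])\,(x,y,z)\bigr)
    =\tau^{-2D}\phi\bigl([\tau]x,[\tau]y,[\tau]^2z\bigr).
  \end{equation*}
  Hence the image is spanned by homogeneous polynomials, and those of
  weight $w$ come from the eigenspace of this torus with eigenvalue
  $\tau^{w-2D}$. A representative of the reflection in $\theta$ inverts the
  torus, so the set of exponents $w-2D$ which occur is symmetric about $0$.
  They are all at least $-2D$, hence at most $2D$.
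\end{proof}

\begin{lem}
  \label{lem:extend}
  There is $\phi_n\in V_n$ whose restriction to $U(\Witt_n)$ is
  $\tilde z_{n-1}$.
\end{lem}

\begin{proof}
  Regard $\lambda$ as an element of $\Witt_n(k[\Gamma_n])$, so that
  $\Omega(\Witt_n)$ is the locus $\lambda_0\ne0$. On this locus put
  $\phi_n=\lambda_0^D\,\tilde z_{n-1}$.

  Write $\lambda=[\lambda_0]-\kappa$. Then $\kappa^n=0$, so
  \begin{equation*}
    [\lambda_0]^n\lambda^{-1}=\sum_{l=0}^{n-1}[\lambda_0]^{n-1-l}\kappa^l
  \end{equation*}
  has coordinates in $k[\Gamma_n]$. By \eqref{eq:poles}, the same is true
  of the products of $[\lambda_0]^{cn}$ with $x_t$, $y_t$ and $z$. Thus a
  monomial of weight $w$ in the coordinates of $x,y,z$ becomes regular on
  $\Gamma_n$ after multiplication by $\lambda_0^{cnw}$. Taking
  $w=2p^{n-1}$, we find that $\phi_n\in k[\Gamma_n]$.

  It is enough to check \eqref{eq:induced} for $g\in\Omega(\Witt_n(A))$,
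  because $\lambda_0$ is not a zero divisor in any $k[\Gamma_n]\tensor A$.
  Write $g=ub_1$ with $u\in U(\Witt_n(A))$ and $b_1\in P(\Witt_n(A))$. Then
  $gbh=uh_1h_0b_1b$, where $h_1\in\glie_1\tensor J(A)$ and
  $h_0\in\glie_{\le0}\tensor J(A)\subset P(\Witt_n(A))$. We have
  $\tilde z(uh_1)=\tilde z(u)$. Also $\chi(h_0)\in1+J(A)$, so
  $\chi(h_0)_0=1$. This gives \eqref{eq:induced}.
\end{proof}

For $1\le f\le\infty$, let $N(n,f)$ be the number of monomials in the
generators of $\BB$ which have weight at most $4D$ and all exponents less
than $p^f$. By Lemma~\ref{lem:embed}, $\dim V_n\le N(n,\infty)$.

\begin{lem}
  \label{lem:count}
  $N(n,f)\le(9cn)^{(2r-1)m}\,p^{\,r\,s(n,f)+(r-1)m}$.
\end{lem}

\begin{proof}
  Put $g(i)=\min(i,f)$. A generator of weight at least $p^{n-1-i}$ can
  occur only with exponent at most $8cnp^i$. So there are at most
  $9cn\,p^{g(i)}$ choices for its exponent if $i<f$, and at most $p^{g(i)}$
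  if $i\ge f$.

  For the coordinates of $\tilde z$ we use each of $i=0,\dots,n-1$ once.
  The generators $x_{t,j}^{p^j}$ and $y_{t,j}^{p^j}$ have weight $p^{2j}$,
  and for them we use $i=n-1-2j$. In each of these $2r-1$ families the
  factor $9cn$ occurs at most $m$ times. Therefore
  \begin{equation*}
    N(n,f)\le(9cn)^{(2r-1)m}\,p^{\,s(n,f)+(2r-2)s'},\qquad
    s'=\sum_{2j<n}g(n-1-2j).
  \end{equation*}
  Now $2s'-s(n,f)$ is the sum of the increments $g(i)-g(i-1)$ over the
  positive $i$ of the form $n-1-2j$. It is thus at most $g(n-1)\le m$.
\end{proof}

Let $R_n$ be the kernel of $\Gamma_n\to\Gamma_{n-1}$. For a $k$-algebra
$A$, the map $a\mapsto\Ver^{n-1}[a]$ gives an identification
\begin{equation*}
  R_n(A)=\glie\tensor\Ver^{n-1}\Witt_n(A)=\glie_{\F_p}\tensor_{\F_p}A,
\end{equation*}
under which $\Gamma_n(\F_p)$ acts through the adjoint action of $G(\F_p)$.

\begin{prop}
  \label{prop:faithful}
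  Let $X\in R_n(A)$.
  \begin{enumerate}
  \item $\phi_n(X)$ is the $e_\theta$-coordinate of $X$.
  \item Suppose that $\Lie(G_k)$ is irreducible. If $\phi_n(gXg^{-1})=0$
    for all $g\in\Gamma_n(\F_p)$, then $X$ is the identity.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $a$ be the $e_\theta$-coordinate of $X$. Then
  $X=(0,0,\Ver^{n-1}[a])\,h$ with $h\in\hlie\tensor J(A)$. Since
  $Q(0,0)=0$, we get $\phi_n(X)=a$.

  Under the hypothesis of (2) the highest weight $\theta$ is
  $p$-restricted: this could fail only for $p=2$ in types $A_1$ and $C$,
  where the module is reducible. So $\Lie(G_k)$ remains irreducible for
  $G(\F_p)$, by \cite[Theorem 43]{Steinberg}. The $G(\F_p)$-conjugates of
  the $e_\theta$-coordinate therefore span the dual of $\glie_{\F_p}$, and
  (2) follows from (1).
\end{proof}

\begin{cor}
  \label{cor:algebraic}
  The element $\XX_\theta(1)$ acts on $V_n$ with order $p^n$. If
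  $\Lie(G_k)$ is irreducible, then
  $\mu(n,\infty)\le\mu(n-1,\infty)+N(n,\infty)$.
\end{cor}

\begin{proof}
  If $X$ acts trivially on $V_n\tensor A$, then $\phi_n(X)=\phi_n(1)=0$.
  But $\phi_n(\XX_\theta(p^{n-1}))=1$, whence the first assertion. For the
  second, add to $V_n$ a faithful representation of $\Gamma_{n-1}$. The
  scheme-theoretic kernel of the sum is normal and lies in $R_n$. It is
  trivial by Proposition~\ref{prop:faithful}(2), so the sum is a closed
  embedding.
\end{proof}

\section{The completed group algebra of the Witt vectors}
\label{sec:group-algebra}

Let $q=p^f$ with $f<\infty$, and let $\OO=\Witt(\F_q)\subset\Witt(k)$. Let
$\Lambda=\varprojlim k[\OO/p^i\OO]$ be the completed group algebra of the
additive group of $\OO$, with maximal ideal $\mm$. Write
$\psi:\OO\to\Lambda^\times$ for the tautological homomorphism.

Choose a $\Z_p$-basis $e_1,\dots,e_f$ of $\OO$, and let
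$e_1^*,\dots,e_f^*\in\OO$ be the dual basis for the trace form. Then
$\Lambda$ is the power series ring in the $\psi(e_i)-1$. For $j\in\Z/f\Z$
put
\begin{equation*}
  Y_j=\sum_i(e_i^*)_0^{p^j}\,(\psi(e_i)-1).
\end{equation*}
The residues $(e_i^*)_0$ form a basis of $\F_q$ over $\F_p$, so the matrix
of coefficients is invertible. Hence $\Lambda=k[[Y_0,\dots,Y_{f-1}]]$.

\subsection{}

For $j\in\Z/f\Z$ and an integer $w\ge0$, let $\LL_j(w)$ be the space of
functions $F:\OO\to k$ with the following property. There are
$a_b\in\Lambda$, indexed by $b\in\OO$ and almost all zero, such that
\begin{equation*}
  \sum_ba_b\,\psi(bx)\equiv F(x)\,Y_j^w\pmod{\mm^{w+1}}
  \qquad\text{for all }x\in\OO .
\end{equation*}
It is immediate that
\begin{equation}
  \label{eq:filtration}
  1\in\LL_j(0),\qquad\LL_j(w)\subset\LL_j(w+1),\qquad
  \LL_j(w)\LL_j(w')\subset\LL_j(w+w').
\end{equation}
The next result is the main step in the lower bound. Note that the
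estimate does not involve $f$.

\begin{prop}
  \label{prop:coordinates}
  For $l\ge0$, the function $x\mapsto x_l^{p^j}$ lies in
  $\LL_j((l+1)p^l)$.
\end{prop}

\begin{proof}
  Choose an integer $L\equiv j\pmod f$ with $p^{(L-l)/2}>l+1$. Let $R$ be
  the perfect closure of $\Lambda$. Extend the $\mm$-adic valuation $\ord$
  to $R$, and put $v=p^L\ord$. We work in the ring $\Witt_{L+l+1}(R)$, where
  each element has the expansion $u=\sum_ip^i[u_i^{1/p^i}]$. Since the
  operations are isobaric,
  \begin{equation*}
    \bb=\{u\mid v(u_i)>(l+1)p^i\text{ for all }i\}
  \end{equation*}
  is an ideal. It contains $[a]$ whenever $v(a)>l+1$.

  \emph{Step 1: linearization.} For $x\in\OO$ put
  $\varepsilon(x)=[\psi(x)]-1$. (This is the first term of the logarithm
  used in $p$-adic Hodge theory.) Over $\Z[T]$, the vector $[1+T]-1$
  vanishes at $T=0$, and its $i$-th ghost component is congruent to $p^iT$
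  modulo $T^2$. So each of its coordinates is congruent to $T$ modulo
  $T^2$. Hence
  \begin{equation}
    \label{eq:linear-term}
    \varepsilon(x)_i\in\Lambda\quad\text{and}\quad
    \varepsilon(x)_i\equiv\psi(x)-1\pmod{\mm^2}.
  \end{equation}
  In particular $\varepsilon(x)=\sum_ip^i[a_i]$ with $v(a_i)\ge p^{L-i}$.
  A product $\varepsilon(x)\varepsilon(y)$ is then a sum of terms
  $p^{i+i'}[a_ia'_{i'}]$ with $i+i'\le L+l$. In each term one of $i,i'$ is
  at most $(L+l)/2$, so $v(a_ia'_{i'})\ge p^{(L-l)/2}>l+1$. Thus
  $\varepsilon(x)\varepsilon(y)\in\bb$. Since
  \begin{equation*}
    \varepsilon(x+y)=\varepsilon(x)+\varepsilon(y)
    +\varepsilon(x)\varepsilon(y),
  \end{equation*}
  the map $\varepsilon$ is additive modulo $\bb$. Its target is killed by a
  power of $p$, so it is $\Z_p$-linear modulo $\bb$. Put
  \begin{equation*}
    \Xi(x)=\sum_ie_i^*\,\varepsilon(xe_i),\qquad\xi=\Xi(1).
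  \end{equation*}
  If $m_{ii'}=\Tr(xe_ie_{i'}^*)$, then $xe_i=\sum_{i'}m_{ii'}e_{i'}$ and
  $xe_{i'}^*=\sum_im_{ii'}e_i^*$. It follows that
  \begin{equation}
    \label{eq:Xi}
    \Xi(x)\equiv x\xi\pmod\bb .
  \end{equation}
  Witt vectors with coordinates in the square-zero ideal $\mm/\mm^2$ add
  coordinatewise. So \eqref{eq:product} and \eqref{eq:linear-term} show
  that $\xi_i\in\Lambda$ and $\xi_i\equiv Y_i\pmod{\mm^2}$.

  \emph{Step 2: a Toeplitz determinant.} Write
  \begin{equation*}
    \xi=\sum_{h=-L}^lp^{L+h}[\tau_h],\qquad
    \tau_h=\xi_{L+h}^{1/p^{L+h}},
  \end{equation*}
  and put $\tau_h=0$ for $h<-L$. Then $v(\tau_h)\ge p^{-h}$, and
  $v(\tau_0)=1$. Let $\eta_0,\dots,\eta_l$ be the cofactors along row $0$
  of the matrix $([\tau_{i-i'}])_{0\le i,i'\le l}$, and put
  $\eta=\sum_{i'}p^{i'}\eta_{i'}$. We have
  \begin{equation*}
    \eta\xi=\sum_{i=-L}^lp^{L+i}E_i,\qquad
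    E_i=\sum_{i'=0}^l[\tau_{i-i'}]\,\eta_{i'} .
  \end{equation*}
  Here $E_i$ is the determinant obtained on replacing row $0$ of the matrix
  by $([\tau_{i-i'}])_{i'}$. For $1\le i\le l$ two rows agree, and $E_i=0$.
  For $i\le0$, $E_i$ is a signed sum of terms
  $[\tau_{h_0}\cdots\tau_{h_l}]$ with $h_0+\dots+h_l=i$. The inequality
  between arithmetic and geometric means gives
  \begin{equation*}
    v(\tau_{h_0}\cdots\tau_{h_l})\ge p^{-h_0}+\dots+p^{-h_l}
    \ge(l+1)\,p^{-i/(l+1)}\ge l+1 .
  \end{equation*}
  Equality throughout forces $i=0$ and $h_0=\dots=h_l=0$, which happens
  only for the diagonal term of $E_0$. So
  $\eta\xi\equiv p^L[\tau_0^{l+1}]$ modulo $\bb$. By \eqref{eq:Xi},
  \begin{equation}
    \label{eq:eta}
    \eta\,\Xi(x)\equiv p^L[\tau_0^{l+1}]\,x
    =\Ver^L\bigl([\xi_L^{l+1}]\,\Fr^Lx\bigr)\pmod\bb .
  \end{equation}

  \emph{Step 3: the last coordinate.} Put $w=(l+1)p^l$. The vector $u$ on
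  the right of \eqref{eq:eta} satisfies $v(u_i)\ge(l+1)p^i$ for all $i$,
  and $u_{L+l}=\xi_L^w\,x_l^{p^L}$. Addition is isobaric, so adding an
  element of $\bb$ to $u$ changes $u_{L+l}$ by an element $a$ with
  $v(a)>(l+1)p^{L+l}$, that is, with $\ord a>w$. We also have
  $\xi_L^w\equiv Y_j^w\pmod{\mm^{w+1}}$ and $x_l^{p^L}=x_l^{p^j}$.

  On the other hand, the last coordinate of $\eta\,\Xi(x)$ is a polynomial
  in $\psi(xe_1),\dots,\psi(xe_f)$ whose coefficients lie in $R$ and do not
  depend on $x$. Each monomial in these elements has the form $\psi(bx)$.
  We have therefore found $a_b\in R$, almost all zero, with
  \begin{equation*}
    \ord\Bigl(\sum_ba_b\,\psi(bx)-x_l^{p^j}Y_j^w\Bigr)>w
    \qquad\text{for all }x\in\OO .
  \end{equation*}
  Discarding the monomials in $Y_0,\dots,Y_{f-1}$ which have a non-integral
  exponent defines a $\Lambda$-linear projection $R\to\Lambda$ that does
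  not lower $\ord$. Apply it to the $a_b$ to finish the proof.
\end{proof}

\begin{cor}
  \label{cor:delta}
  For each $\nu\ge1$ there is a set $\Sigma\subset\OO$ of cardinality
  $p^{s(\nu+1,f)}$ with the following property. Put $w_0=\nu^2p^{\nu+3}$.
  For each $j\in\Z/f\Z$ and $\omega\in\Sigma$ there are $a_b\in\Lambda$,
  almost all zero, such that for $x\in\Sigma$
  \begin{equation*}
    \sum_ba_b\,\psi(p^3bx)\equiv
    \begin{cases}
      Y_j^{w_0}&\text{if }x=\omega,\\
      0&\text{if }x\ne\omega
    \end{cases}
    \pmod{\mm^{w_0+1}} .
  \end{equation*}
\end{cor}

\begin{proof}
  For $0\le l<\nu$ choose $\Sigma_l\subset\F_q$ of cardinality
  $p^{\min(\nu-l,f)}$. Let $\Sigma$ consist of the $x$ with
  $x_l\in\Sigma_l$ for $l<\nu$ and $x_l=0$ for $l\ge\nu$. By Lagrange
  interpolation, the indicator function of $\omega$ agrees on $\Sigma$ with
  a polynomial in the functions $x_l^{p^j}$, $l<\nu$, of degree less than
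  $p^{\nu-l}$ in the $l$-th one. We have
  $\sum_{l<\nu}p^{\nu-l}(l+1)p^l\le\nu^2p^\nu$. So this polynomial lies in
  $\LL_j(\nu^2p^\nu)$, by Proposition~\ref{prop:coordinates} and
  \eqref{eq:filtration}. Raise the resulting congruence to the power $p^3$.
\end{proof}

\subsection{}

We also need to pass from information on each $Y_j$ to information on
$\mm$, again without reference to the number of variables.

\begin{lem}
  \label{lem:loewy}
  Let $M$ be a finite dimensional $\Lambda$-module, and let $w\ge2$.
  Suppose that $Y_j^wM\subset\mm^{w+1}M$ for every $j$. If $\mm^KM\ne0$,
  then $\dim M\ge w^{K/w}$.
\end{lem}

\begin{proof}
  We may suppose that $\mm^{K+1}M=0$. Choose $u\in M$ with $\mm^Ku\ne0$.
  Let $Y^\gamma$ be the lexicographically largest monomial of degree $K$
  with $Y^\gamma u\ne0$. The hypothesis forces $\gamma_j<w$ for all $j$.

  The vectors $Y^\beta u$, for $Y^\beta$ dividing $Y^\gamma$, are linearly
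  independent. Indeed, in a nontrivial relation consider the terms of least
  degree, and let $Y^\beta$ be the lexicographically smallest of them.
  Multiplication by $Y^{\gamma-\beta}$ kills every other term, but not this
  one. Finally, $1+\gamma_j\ge w^{\gamma_j/(w-1)}$ by convexity, so
  $\dim M\ge\prod_j(1+\gamma_j)\ge w^{K/w}$.
\end{proof}

\section{Minimality}
\label{sec:minimality}

We keep the notation of \S\ref{sec:group-algebra}. The following lemma is
a consequence of the standard argument on locally linearly dependent
operators; compare \cite{Amitsur} and \cite{BS}.

\begin{lem}
  \label{lem:square-zero}
  Let $E$ and $V$ be finite dimensional $k$-vector spaces with
  $\dim E>\dim V$. Let $T:E\to\End(V)$ be a linear map whose values
  commute. Then $T(e)^2=0$ for some non-zero $e\in E$.
\end{lem}

\begin{proof}
  Choose $u\in V$ with $\dim T(E)u$ maximal, and choose $e\ne0$ with
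  $T(e)u=0$. Let $T(g_1)u,\dots,T(g_h)u$ be a basis of $T(E)u$. Suppose
  that $T(e)u'\notin T(E)u$ for some $u'\in V$. For all but finitely many
  $a\in k^\times$, the vectors $T(g_i)(u+au')$ and $T(e)(u+au')=aT(e)u'$
  are then linearly independent, contrary to the choice of $u$. So
  $T(e)V\subset T(E)u$, and $T(e)^2V\subset T(E)T(e)u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:lower}]
  Put $\nu=n-d$. If $\nu\le0$, then $s(n,f)\le nm\le dm$, and $V=0$. So
  suppose that $\nu\ge1$, and take $\Sigma$ and $w_0$ from
  Corollary~\ref{cor:delta}. Since $s(n,f)-s(\nu+1,f)\le dm$, we have
  \begin{equation}
    \label{eq:small}
    \dim V<|\Sigma|^r\le p^{r\nu^2}.
  \end{equation}

  View $\rho$ as a representation of $G(\OO)$. By \eqref{eq:law}, the
  elements $(0,y,z)$ with $y\in\OO^{r-1}$ and $z\in\OO$ form an Abelian
  group. Write
  \begin{equation*}
    \langle y,z\rangle=\rho(0,y,z)^p=\rho(0,py,pz),
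  \end{equation*}
  and let $\A\subset\End(V)$ be the span of these operators. It is a
  commutative algebra, and we make it a $\Lambda$-algebra by
  $\psi(z)\mapsto\langle0,z\rangle$.

  By \eqref{eq:small} and Lemma~\ref{lem:square-zero}, some nontrivial
  linear combination of the $\rho(0,y,z)$ with
  $(y,z)\in\Sigma^{r-1}\times\Sigma$ has square zero. Its $p$-th power
  gives a relation
  \begin{equation}
    \label{eq:relation}
    \sum_{y\in\Sigma^{r-1}}\langle y,0\rangle\,P_y=0,\qquad
    P_y=\sum_{z\in\Sigma}\gamma(y,z)\,\langle0,z\rangle\in\A,
  \end{equation}
  in which the scalars $\gamma(y,z)$ are not all zero. Let $M$ be the ideal
  of $\A$ generated by the $P_y$, and put $w=rw_0$.

  \emph{The ideal $M$.} Let $b\in\OO^{r-1}$. We can solve
  $c_tx_t=p^3b_t$ with $x_t\in\OO$. By \eqref{eq:law}, conjugation by
  $\rho(x,0,0)$ fixes each $\langle0,z\rangle$ and multiplies
  $\langle y,0\rangle$ by $\prod_t\psi(p^3b_ty_t)$. So
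  \eqref{eq:relation} yields
  \begin{equation*}
    \sum_{y\in\Sigma^{r-1}}\Bigl(\prod_t\psi(p^3b_ty_t)\Bigr)
    \langle y,0\rangle\,P_y=0\qquad\text{for all }b\in\OO^{r-1}.
  \end{equation*}
  Fix $j$ and $y'\in\Sigma^{r-1}$. Take the $\Lambda$-linear combination of
  these relations given by Corollary~\ref{cor:delta} in each coordinate
  $t$, with $\omega=y'_t$, and multiply it by $Y_j^{w_0}$. We obtain
  $Y_j^w\langle y',0\rangle P_{y'}\in\mm^{w+1}M$. As $\langle y',0\rangle$
  is a unit and $y'$ is arbitrary,
  \begin{equation}
    \label{eq:sub}
    Y_j^wM\subset\mm^{w+1}M\qquad\text{for all }j.
  \end{equation}

  \emph{The quotient by the conjugates of $M$.} For $a\in\OO^\times$ let
  $\sigma_a$ be conjugation by $\rho(\theta^\vee(a))$. By
  \eqref{eq:torus}, it is an automorphism of $\A$ with
  $\sigma_a\langle y,z\rangle=\langle ay,a^2z\rangle$. In particular it
  preserves $\mm\A$. Put $M'=\sum_a\sigma_a(M)$. Every element of
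  $1+p^3\OO$ is the square of a unit, so the image in $\A$ of
  \begin{equation*}
    \sum_{z\in\Sigma}\gamma(y,z)\,\psi(z)\,\psi(p^3bz)
  \end{equation*}
  lies in $M'$ for every $y$ and every $b\in\OO$. Choose $y$ and $\omega$
  with $\gamma(y,\omega)\ne0$. By Corollary~\ref{cor:delta}, the image of
  $\gamma(y,\omega)\psi(\omega)Y_j^{w_0}$ lies in $M'+\mm^{w_0+1}\A$. Hence
  \begin{equation}
    \label{eq:quotient}
    Y_j^w(\A/M')\subset\mm^{w+1}(\A/M')\qquad\text{for all }j.
  \end{equation}

  \emph{Conclusion.} By \eqref{eq:small} we have
  $\dim\A\le(\dim V)^2<p^{2r\nu^2}\le w^{2r\nu}$. Put $K=2r\nu w$. In view
  of \eqref{eq:sub} and \eqref{eq:quotient}, Lemma~\ref{lem:loewy} shows
  that $\mm^K$ kills $M$ and $\A/M'$. It then kills each $\sigma_a(M)$, and
  so it kills $M'$. Thus $\mm^{2K}\A=0$. By the choice of $d$,
  \begin{equation*}
    2K=4r^2\nu^3p^{\nu+3}\le p^{d-5}p^{\nu+3}=p^{n-2}.
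  \end{equation*}
  Therefore $(\langle0,z\rangle-1)^{p^{n-2}}=0$ for all $z\in\OO$. This
  says that $\rho(\XX_\theta(z))^{p^{n-1}}=1_V$.
\end{proof}

\section{Representations of the finite groups}
\label{sec:finite}

Let $n\ge2$ and $q=p^f$ with $f<\infty$. Let $V_{n,f}$ be the space of
functions on $\Gamma_n(\F_q)$ obtained by restricting the elements of
$V_n$. It is a $\Gamma_n(\F_q)$-module under left translation. Write
$\mathbf W$ for the Weyl group.

\begin{prop}
  \label{prop:finite}
  We have $\dim V_{n,f}\le|\mathbf W|\,N(n,f)$, and $\XX_\theta(1)$ acts on
  $V_{n,f}$ with order $p^n$. If $\Lie(G_k)$ is irreducible, then
  $\mu(n,f)\le\mu(n-1,f)+|\mathbf W|\,N(n,f)$.
\end{prop}

\begin{proof}
  The ring $\Witt_n(\F_q)$ is local. So each element of $\Gamma_n(\F_q)$
  has the form $\dot wub$, where $\dot w$ is one of a fixed set of
  representatives for $\mathbf W$, $u\in U(\Witt_n(\F_q))$ and
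  $b\in P(\Witt_n(\F_q))$. By \eqref{eq:induced}, an element
  $\phi\in V_{n,f}$ is determined by the $|\mathbf W|$ functions
  $u\mapsto\phi(\dot wu)$. By Lemma~\ref{lem:embed}, each of them is a
  combination of monomials of $\BB$ of weight at most $4D$.

  The generators of $\BB$ are defined over $\F_p$, so they take values in
  $\F_q$ on $U(\Witt_n(\F_q))$. We may therefore lower all exponents below
  $q$ without changing the function or raising the weight. This proves the
  bound on the dimension.

  If $X\in R_n(\F_q)$ acts trivially on $V_{n,f}$, then $\phi_n$ vanishes
  at $X$ and at all its conjugates under $\Gamma_n(\F_p)$. The other
  assertions now follow from Proposition~\ref{prop:faithful}, just as in
  Corollary~\ref{cor:algebraic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
  Consider a representation in which $\XX_\theta(1)$ has order $p^n$; every
  faithful representation has this property. If $f<\infty$, then
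  Theorem~\ref{theorem:lower} shows that its dimension is at least
  $p^{\,r\,s(n,f)-rdm}$. If $f=\infty$, we restrict to $\Gamma_n(\F_{p^n})$
  and get the same bound, since $s(n,n)=s(n,\infty)$. As
  $d\le6+\log_2(4r^2)+3\log_pn$, this is the required lower bound.

  For the upper bound, fix a closed embedding $G\to\GL_{N_0}$ over $\Z$, so
  that $\mu(1,f)\le N_0$ for all $p$ and $f$. The bound of
  Lemma~\ref{lem:count} increases with $n$. If $\Lie(G_k)$ is irreducible,
  then Corollary~\ref{cor:algebraic}, Proposition~\ref{prop:finite} and
  induction on $n$ give
  \begin{equation*}
    \mu(n,f)\le(N_0+n|\mathbf W|)\,(9cn)^{(2r-1)m}\,
    p^{\,r\,s(n,f)+(r-1)m}
    \qquad(1\le f\le\infty).
  \end{equation*}
  For arbitrary $p$, the right side also bounds the dimension of $V_n$ (if
  $f=\infty$) or of $V_{n,f}$ (if $f<\infty$), and $\XX_\theta(1)$ acts on
  these modules with order $p^n$. When $n=1$ we use the embedding in
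  $\GL_{N_0}$ instead. The numbers $N_0$, $|\mathbf W|$, $c$ and $r$ depend
  only on $\Phi$, so the theorem follows on taking logarithms.
\end{proof}

\end{document}
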